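# Chaos-Assisted Light Squeezing beyond the Kerr Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how deeply a periodically driven Kerr oscillator with chaotic classical dynamics squeezes a coherent state of $N\gg1$ photons. For the exact quantum evolution, we express the principal squeezing $S$ through the stretching and curvature of a classical curve. At typical times the curvature stops the squeezing at $N^{-1/3}$, as in an undriven Kerr medium. We prove, however, that chaos forces the curvature to change sign again and again, so that almost every bounded chaotic orbit reaches $S=N^{-1/2+o(1)}$ in logarithmic time. For the kicked oscillator with any nonzero nonlinearity and kick strength, we construct initial amplitudes that give $S=O(N^{-3/5})$ after $O(\ln N)$ kicks.

---

The squeezing available from a nonlinear optical interaction is limited by the number of photons $N$ that take part in it. In a Kerr medium the noise ellipse bends into a crescent [1], and the quadrature variance stops at order $N^{-1/3}$ [2]. In a parametric amplifier with a coherent pump it stops at order $N^{-1/2}$ [3]. Alekseev and Peřina [4] found that chaos makes squeezing exponentially fast, at a rate set by the Lyapunov exponent $\lambda$. A rough extrapolation of this law suggested a final variance as low as $1/N$ [5]. Their analysis keeps only second-order cumulants, whereas a chaotic wave packet ceases to be Gaussian at the time $\ln N/6\lambda$ [6]. Semiclassical propagation has been studied in detail, including beyond this time [7]. To our knowledge, the depth of chaos-assisted squeezing has not been determined.

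In this paper we derive, with error bounds, a formula for the squeezing that remains valid after the packet has bent. We then show that chaos not only speeds up squeezing but also carries it past the Kerr limit. The drive is periodic and independent of $N$, in contrast to control schemes that tailor the drive to a target state [8].

We use the model of Ref. [4],

$$H=\Delta b^\dagger b+\frac{g}{2N}b^{\dagger2}b^2+\varepsilon N^{1/2}(b+b^\dagger)F(t),\qquad g\ne0 . \tag{1}$$

The drive $F$ has period $T$. It is either piecewise continuous or a sequence of kicks $\sum_n\delta(t-nT)$, in which case we start just after a kick. The normalized field $a=b/\sqrt N$ has the classical limit

$$i\dot z=(\Delta+g|z|^2)z+\varepsilon F(t). \tag{2}$$

The initial state is coherent, with $\langle a\rangle=z_0$. The principal squeezing [9] is $S=N\min_\theta{\rm Var}(ae^{-i\theta}+a^\dagger e^{i\theta})$, which equals 1 for a coherent state.

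Regard complex numbers as plane vectors, with $p\cdot q={\rm Re}\,\bar pq$ and $p\wedge q={\rm Im}\,\bar pq$. Let $\sigma(t)$ be the norm of the Jacobian of the flow (2) at $z_0$. The flow carries a straight segment $z_0+\alpha u_0$, with $|u_0|=1$, into a curve $\gamma(\alpha,t)$. With primes denoting $\partial_\alpha$, put

$$u=\gamma',\qquad W=\gamma'\wedge\gamma'',\qquad \kappa=\frac{W}{|u|^3},\qquad \kappa_1=\frac{W'}{|u|^4}. \tag{3}$$

These are evaluated at $\alpha=0$ unless stated otherwise. Thus $\kappa$ is the curvature, and where it vanishes $\kappa_1$ is its derivative along the curve. Such curvatures have been studied for material lines in fluids [10].

The linearization of (2) has a traceless generator $A$, and its second variation is $-ig(4z|u|^2+2\bar zu^2)$. Hence every transported curve obeys

$$\dot W=-3g\,|u|^2\,(|\gamma|^2)' . \tag{4}$$

Kicks are translations and do not change $u$ or $W$.

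We measure the quality of the stretching up to time $t$ by a number $\Gamma\ge2$ such that

$$|z(s)|\le\Gamma,\qquad |u(s')|\le\Gamma e^{-(s-s')/\Gamma}|u(s)|\qquad(0\le s'\le s\le t). \tag{5}$$

The symbol $O^*(X)$ denotes a quantity bounded by $C\Gamma^CX$. The constant $C$ does not depend on $N$, $t$ or the orbit.

**Theorem 1.** *Fix $\eta>0$ and let $N\to\infty$, allowing $z_0$, $u_0$ and $t$ to depend on $N$. If $\Gamma=N^{o(1)}$ and $N^\eta\le\sigma\le N^{1/2-\eta}$, then $\kappa,\kappa_1=O^*(1)$ and*

$$\sqrt S=[1+o(1)]\,D+O^*(\sigma^4N^{-3/2}),\qquad D^2=\frac1{\sigma^2}+\frac{\kappa^2\sigma^4}{8N}+\frac{\kappa_1^2\sigma^6}{96N^2}. \tag{6}$$

*Proof.* We begin with the linearized motion. Let $\rho(s)=\max_{s'\le s}|u(s')|$. By (5), we have $\rho/\Gamma\le|u|\le\rho$ and $t\le\Gamma\ln(\Gamma\sigma)$. Also, for $j\ge1$,

$$\int_0^s\rho^{\,j}=O^*(\rho(s)^j),\qquad \int_s^t\rho^{-j}=O^*(\rho(s)^{-j}). \tag{7}$$

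Let $w$ solve the linearized equation with $u\wedge w=1$ and $w(t)\perp u(t)$. Writing $w=iu/|u|^2+hu$ gives $|\dot h|\le2\|A\|/|u|^2$ and $h(t)=0$. Therefore $w=O^*(1/\rho)$. The Jacobian from time $s'$ to time $s\ge s'$ is

$$M_{s,s'}\zeta=[\zeta\wedge w(s')]\,u(s)+[u(s')\wedge\zeta]\,w(s). \tag{8}$$

Its norm is $O^*(\rho(s)/\rho(s'))$. The component of $M_{t,s'}\zeta$ normal to $u(t)$ is only $O^*(\rho(s')/\rho(t))|\zeta|$. Equation (8) also gives $\sigma=[1+o(1)]\,|u(t)||w(0)|$, so we may use the last product in place of $\sigma$.

Next we bound the quantum fluctuations [11]. Put $b=\sqrt Nz(s)+c$, $\nu=1/(2\sqrt N)$ and $\xi=2c$, so that $a=z+\nu\xi$. In this displaced frame the drive cancels. The state $\chi_s$ starts from the vacuum and evolves under $H_2+V$, where $H_2$ generates the linearized motion and

$$V=2g\nu\,(zc^{\dagger2}c+{\rm H.c.})+2g\nu^2c^{\dagger2}c^2 .$$

We regard $\xi$ as a vector with two Hermitian components. We claim that, for each fixed polynomial $P$ of degree $j$,

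$$\|P(\xi)\chi_s\|=O^*(\rho(s)^j). \tag{9}$$

In the interaction picture of $H_2$ we have $\xi=u(s)x+w(s)y$, where $x=\xi(0)\wedge w(0)$, $y=u_0\wedge\xi(0)$ and $[x,y]=2i$. A further dilation turns this into $\xi=(u/\rho)x+\rho wy$, whose coefficients are $O^*(1)$. With $d=(x+iy)/2$ and $\beta=\dot\rho/\rho\ge0$, the Hamiltonian becomes

$$\mathcal H=\tfrac i2\beta\,(d^{\dagger2}-d^2)+V .$$

Let $\mathcal N=d^\dagger d+1$, $n_*=N^{1-\eta}$ and $G_k(n)=\min(n,n_*)^k$. If $p_n$ is the probability that $\mathcal N=n$, then

$$\Big|\frac d{ds}\langle G_k(\mathcal N)\rangle\Big|\le\sum_np_n\sum_m|\mathcal H_{mn}|\,|G_k(m)-G_k(n)| .$$

Only terms with $|m-n|\le4$ and $n\le n_*+4$ contribute. For these $n$, the dilation adds at most $2k\beta(n+2)^k\le2k\beta G_k+C_k\beta G_{k-1}$ to the inner sum. The matrix elements of $V$ are $O^*(\nu n^{3/2})$, so $V$ adds $O^*(N^{-\eta/2})G_k$. This last rate integrates to $o(1)$ over $[0,t]$. Initially $\langle G_k\rangle=O^*(1)$, and $\int\beta\rho^{-2}ds\le1/2$. Gronwall's inequality and induction on $k$ therefore give $\langle G_k\rangle=O^*(\rho^{2k})$.

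Since $k$ is arbitrary, the probability that $\mathcal N>n_*$ is smaller than any power of $1/N$. On the other hand, only the drive changes the photon number, so

$$\frac d{ds}\langle(b^\dagger b+1)^k\rangle\le C_k\sqrt N\,|F|\,\langle(b^\dagger b+1)^{k-1/2}\rangle .$$

This gives the crude bound $\langle\mathcal N^{2k}\rangle\le N^{C_k}$. The Cauchy–Schwarz inequality now removes the cutoff and yields $\langle\mathcal N^k\rangle=O^*(\rho^{2k})$, which proves (9). The assumption $\sigma\ge N^\eta$ was not needed for (9).

We now expand the Heisenberg operator $\xi(t)$. If $U$ is the propagator of $H_2+V$, Duhamel's formula reads

$$U^\dagger(s)P(\xi)U(s)=P(M_{s,0}\xi)+i\int_0^sU^\dagger(s')\,[V(s'),P(M_{s,s'}\xi)]\,U(s')\,ds' .$$

Start from $P=\xi$ and $s=t$, and iterate until every remaining integral term carries $\nu^3$ or $\nu^4$. A term carrying $\nu^j$ is a polynomial of degree at most $j+1$. Suppose its earliest time is $s'$. By induction using (7) and (8), its coefficients after integration over the later times are $O^*((\rho(t)/\rho(s'))^j)$. Applying (9) and integrating over $s'$ gives

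$$\xi(t)|0\rangle=(P_1+\nu P_2+\nu^2P_3)|0\rangle+O^*(\nu^3\sigma^4). \tag{10}$$

The $P_j$ solve the Heisenberg equation order by order. With $Q(\xi,\zeta)=-ig(2z\xi^\dagger\zeta+\bar z\xi\zeta)$, they are

$$P_1=ux+wy,\qquad P_2=\int_0^sM_{s,s'}Q(P_1,P_1)\,ds',$$

$$P_3=\int_0^sM_{s,s'}\big[Q(P_1,P_2)+Q(P_2,P_1)-igP_1^\dagger P_1^2\big]ds' .$$

Keep these as sums of words in $x$ and $y$, without reordering. Setting $y=0$ gives the classical Taylor recursion, so $x^j$ has the coefficient $\partial_\alpha^j\gamma/j!$ in $P_j$. Equations (7) and (8) give the following bounds:

- The derivatives $\partial_\alpha^j\gamma$ are $O^*(\rho^j)$. In particular $\kappa,\kappa_1=O^*(1)$.
- Words containing $y$ have coefficients $O^*(\rho)$ in $P_2$ and $O^*(\rho^2)$ in $P_3$.
- At time $t$, the components normal to $u(t)$ of the former coefficients are $O^*(1)$.

It remains to minimize over the phase. Let $Y$ and $X$ be the components of $\xi(t)|0\rangle$ along $u(t)$ and $iu(t)$, each with its projection on the vacuum removed. Then $\sqrt S=\min_\theta\|X\cos\theta+Y\sin\theta\|$.

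The operator $q=x/|w(0)|$ is a normalized quadrature. With suitable phases of the Fock states,

$$q|0\rangle=|1\rangle,\qquad(q^2-1)|0\rangle=\sqrt2\,|2\rangle,\qquad(q^3-3q)|0\rangle=\sqrt6\,|3\rangle .$$

The vector $y|0\rangle$ equals $|1\rangle$ times a number of modulus one. By the commutation relation, the imaginary part of this number is $1/|w(0)|$. Therefore

$$X=\Big(B+\frac i\sigma\Big)|1\rangle+\frac{\kappa\nu\sigma^2}{\sqrt2}|2\rangle+\frac{\kappa_1\nu^2\sigma^3}{\sqrt6}|3\rangle+O^*(E),\qquad Y=\sigma\big[|1\rangle+O^*(\nu\sigma)\big].$$

Here $B$ is real, $B=O^*(D)$ and $E=\nu+\nu^3\sigma^4$. We absorbed the error from $P_3$ by using $\nu^2\sigma^2\le E$.

The choice $\tan\theta=-B/\sigma$ gives the upper bound in (6). Conversely, a minimizing phase satisfies $\sigma|\sin\theta|=O^*(D+E)$, so $|\cos\theta|=1-o(1)$. Up to the stated errors, $Y\sin\theta$ changes only the real part of the coefficient of $|1\rangle$. This gives the lower bound. Finally, $O^*(\nu)=o(1/\sigma)$. ∎

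The first term of $D^2$ is the Lyapunov law of Ref. [4], and the other two describe bending. As a check, insert the undriven values $\sigma\simeq2gt$ and $|\kappa|\simeq1$. The first two terms then reproduce the expression $1/(2gt)^2+2(gt)^4/N$ of Ref. [2].

An undriven Kerr medium winds a segment into a spiral, whose curvature does not vanish. We now show that *a chaotic flow stretches curves too fast for them to remain spirals*. Call an orbit chaotic if $\lambda=\lim_{t\to\infty}t^{-1}\ln\sigma$ exists and is positive.

**Theorem 2.** *The following holds for almost every $z_0$, with respect to area, whose orbit is bounded and chaotic.*

*(a) There is a set of times of density one along which, if $\lambda t/\ln N\to\tau\in(0,1/2)$,*

$$S=N^{\max(-2\tau,\;4\tau-1)+o(1)} .$$

*(b) There are times $t_N=[1+o(1)]\ln N/4\lambda$ such that*

$$S=N^{-1/2+o(1)}\qquad\text{whenever }|t-t_N|\le N^{-1/4}.$$

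At typical times, therefore, the best value is $N^{-1/3}$, reached at $\tau=1/6$, and squeezing is lost at $\tau=1/4$. Yet near $\tau=1/4$ the variance has dips that reach $N^{-1/2}$.

We use standard facts of Pesin theory [12]. Consider a smooth area-preserving diffeomorphism of a compact surface, and an invariant set $Z$ on which $\lambda>0$.

(i) Almost every point of $Z$ lies on a smooth local unstable arc. These arcs form a measurable, invariant family of curves, and their tangent vectors grow as $e^{\lambda t+o(t)}$ at almost every point of $Z$.

(ii) For almost every point of $Z$, almost every point of its arc, with respect to length, lies in $Z$.

(iii) A subset of $Z$ of positive area meets some arc in a set of positive length.

*Proof of Theorem 2.* By recurrence, almost every orbit that is bounded in the future is also bounded in the past. It is thus enough to treat the set $Z$ of chaotic orbits that stay in a disc $|z|\le R$ at all times. Cutting off the classical Hamiltonian outside a larger disc turns the period map into a diffeomorphism of a torus, so (i)–(iii) apply.

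Take $u_0$ tangent to the unstable arc through $z_0$. Then $|u|$ and $\sigma$ grow as $e^{\lambda t+o(t)}$, and (5) holds with $\Gamma=e^{o(t)}$. Let $k(t)$ be the signed curvature of the transported unstable arc at $z(t)$. By (4), $k(t)-\kappa(t)=k(0)/|u(t)|^3$, which decays exponentially.

We first prove that, for almost every $z_0\in Z$, the function $k(t)$, $t\in\mathbb R$, takes both signs. The points where this fails form an invariant set. Suppose that set has positive area. By (ii), it contains almost every point of some unstable arc. By continuity, every point $\alpha$ of this arc stays in the disc and satisfies $W(\alpha,t)W(\alpha,t')\ge0$ for all $t,t'$. Either $W$ vanishes identically, or at some time it is nonzero on a subarc. After restricting and orienting the arc, we may therefore assume that $W\ge0$ at all points and all times.

The total absolute curvature $\Theta(t)$ of the arc is then the difference between the continuously followed tangent angles at its two ends. Each of these angles changes at a rate at most $\|A\|\le|\Delta|+3|g|R^2$. Hence $\Theta(t)=O(1+t)$. If $e$ is the unit tangent, integration by parts bounds the length of the arc [13]:

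$$L(t)=\int e\cdot d\gamma=[e\cdot\gamma]-\int\gamma\cdot de\le R\,[2+\Theta(t)]=O(1+t).$$

But $|\gamma'|$ grows exponentially at almost every point of the arc. Fatou's lemma gives $L(t)/t\to\infty$, a contradiction.

It follows that almost every $z_0\in Z$ lies in one of the sets $Z_m$, on which $k$ takes values above $1/m$ and below $-1/m$ during $|t|\le mT$. By Birkhoff's theorem, almost every point of $Z_m$ returns to $Z_m$ with positive frequency. Its return times thus satisfy $n_{j+1}/n_j\to1$. For large $j$, the continuous function $\kappa$ changes sign within $mT$ of $n_jT$. We can therefore choose zeros $t_N$ of $\kappa$ with $t_N=[1+o(1)]\ln N/4\lambda$.

Equation (4) gives $\dot\kappa=O^*(1)$. For $|t-t_N|\le N^{-1/4}$ we thus have $|\kappa|\le N^{-1/4+o(1)}$ and $\sigma=N^{1/4+o(1)}$. Theorem 1 now yields (b).

For (a), we show that $k\ne0$ for almost every pair $(z_0,t)$. A Lipschitz function has zero derivative almost everywhere on its zero set. So by (4), if the assertion failed, there would be a time at which $W=0$ and $\gamma\cdot\gamma'=0$ on a set of positive area. By (iii), both equalities would hold on a subset of positive length of an unstable arc. At an accumulation point of this subset, $|\gamma'|^2+\gamma\cdot\gamma''=0$. But $W=0$ makes $\gamma''$ parallel to $\gamma'$, so $\gamma\cdot\gamma''=0$. This forces $\gamma'=0$, which is impossible.

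By Birkhoff's theorem, for almost every $z_0$ the fraction of time during which $|k|<1/m$ tends to zero as $m\to\infty$. Hence the times with $|\kappa(t)|\ge1/t$ have density one. At these times $|\kappa|=N^{o(1)}$ and $\sigma=N^{\tau+o(1)}$. The third term of $D^2$ and the error in (6) are then negligible, and (a) follows. ∎

We turn to the kicked oscillator, for which no assumption of chaos is needed. Here we can also cancel the third term of $D^2$, by using a point at which two inflections of the curve are born.

**Theorem 3.** *Let $F$ be the kick sequence, with any $\Delta$, $T>0$ and $g\varepsilon\ne0$, and fix $0<\eta<1/4$. There are uncountably many amplitudes $z_*$ with bounded, exponentially unstable orbits for which the following holds at all large $N$, with constants $c,C>0$.*

*(a) Starting from $z_*$, we have $S\le CN^{-1/2}$ at some time $t\le C\ln N$. Moreover, $S\ge cN^{-1/2}$ whenever $\sigma\le N^{1/2-\eta}$.*

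*(b) Starting from a suitable $z_N$ with $|z_N-z_*|\le CN^{-3/10}$, we have*

$$S\le CN^{-3/5}$$

*at some time $t\le C\ln N$.*

*Proof.* The reflections $z\to-z$ and $z\to\bar z$ reduce the problem to $g,\varepsilon>0$. Put $K=gT$ and choose a large radius $R$. In the local estimates below, implied constants do not depend on $R$. The constants $c$, $C$ and $\Gamma$ may depend on it.

Call a curve $\sqrt{I(\phi)}\,e^{i\phi}$ a *coil* if:

- $\phi$ ranges over an interval of length $6\pi$;
- $|\sqrt I-R|\le\varepsilon$;
- the first three derivatives of $I$ are at most $2/K$ in modulus.

We use $\phi$ as the parameter, so that primes and $W$ now refer to $\phi$. On a coil, $W=I+3I'^2/4I-I''/2$.

A kick $z\to z-i\varepsilon$ takes a coil to the curve $\sqrt J\,e^{i\psi}$, with

$$J=I-2\varepsilon R\sin\phi+O(1),\qquad\psi=\phi-\frac\varepsilon R\cos\phi+O(R^{-2}).$$

These estimates can be differentiated three times. At a time $s\le T$ after the kick, the intensity is still $J$ and the polar angle is $\vartheta=\psi-s\Delta-gsJ$. Put

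$$\mu=\vartheta'=\psi'-gsJ'=1+2gs\varepsilon R\cos\phi+O(s+1/R).$$

Then $|u|^2=J'^2/4J+J\mu^2$, and integrating (4) gives

$$W=W|_{s=0}+J(\mu^3-\psi'^3)-\frac{3gsJ'^3}{4J}=J\mu^3-\varepsilon R\sin\phi+O(1+sR). \tag{11}$$

The last estimate can be differentiated once in $\phi$.

We first show that a coil produces new coils [14]. Choose $\phi_*\equiv5\pi/6$ modulo $2\pi$ if the radius at the midpoint of the coil is at least $R$, and $\phi_*\equiv7\pi/6$ otherwise. There are at least two such values well inside the parameter interval. The radius varies by only $O(1/R)$ along a coil. Near $\phi_*$, the kick therefore leaves it within $\varepsilon/2+O(1/R)$ of $R$.

At $s=T$ we have $\mu=-\sqrt3K\varepsilon R+O(1)$ near $\phi_*$, and $\mu',\mu''=O(R)$. A subarc of width $O(1/R)$ about $\phi_*$ is thus stretched over an angle $6\pi$. On its image, $J=(\psi-T\Delta-\vartheta)/K$, and the first three derivatives of $\psi$ with respect to $\vartheta$ are $O(1/R)$. The image is again a coil.

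Now start from the radial segment $R^2\le|z|^2\le R^2+6\pi/K$, which is a coil just before the kick at $t=T$. Iteration gives nested subsegments $\ell_1\supset\ell_2\supset\cdots$, where the image of $\ell_n$ just before the $n$th kick is a coil. Their intersection is a point $z_*$. Since there are two choices at each step, there are uncountably many such points.

Each step multiplies tangent vectors by a factor between $2$ and $C$. Hence (5) holds on $\ell_n$ up to time $(n+1)T$, with $\Gamma$ independent of $n$. The classical bound $|\partial_\alpha^2\gamma|\le C|\partial_\alpha\gamma|^2$ from the proof of Theorem 1 then applies. As coils have bounded length, $\ln|\partial_\alpha\gamma|$ varies by at most $C$ on $\ell_n$.

Write $\sigma_n$ for the stretching of $z_*$ at time $nT$. Up to constant factors, $\sigma$ equals $\sigma_n$ on $\ell_n$ throughout the next period, and $\ell_n$ has length $1/\sigma_n$. The ratios $\sigma_{n+1}/\sigma_n$ are bounded, and $\sigma_n\ge c\,2^n$.

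To prove (b), consider one full turn $0\le\phi\le2\pi$ of the $n$th coil. The function $J'=-2\varepsilon R\cos\phi+O(1)$ has zeros $\phi_-\in(0,\pi)$ and $\phi_+\in(\pi,2\pi)$. At $s=0$, $W$ is positive everywhere. By (4) it stays constant at $\phi_\pm$, while by (11) it is negative at $\phi=\pi$, $s=T$.

Consider the first time at which the minimum of $W$ over $[\phi_-,\phi_+]$ is zero. The minimum is attained at an interior point, where $W=W'=0$. This condition does not depend on the parametrization, so $\kappa=\kappa_1=0$ there.

Choose $n$ with $\sigma_n\asymp N^{3/10}$, and let $z_N\in\ell_n$ be the preimage of this point. Theorem 1 gives

$$\sqrt S\le C\,(N^{-3/10}+N^{6/5-3/2})=2CN^{-3/10},$$

which proves (b).

For (a), note that the orbit of $z_*$ has $\phi=\phi_*+O(1/R)$ in each period. By (11), $W$ changes sign between $s=0$ and $s=T$. Taking this instant in a period with $\sigma_n\asymp N^{1/4}$ gives the upper bound.

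For the lower bound, suppose that $|W|\le1$ at some instant. Equation (11) gives $\mu=O(R^{-1/3})$, so $gsJ'=1+O(R^{-1/3})$ and $s=O(1/R)$. Using (11) again, we find $J\mu^3=\pm\varepsilon R/2+O(1)$, and hence $|\mu|\asymp R^{-1/3}$. Also $\mu'=\psi''-gsJ''=\tan\phi_*+O(R^{-1/3})$. Consequently

$$|W'|=|3J\mu^2\mu'+O(R)|\asymp R^{4/3}.$$

Thus $|W|+|W'|\ge1$ at all times after the first kick.

In any parametrization, $\kappa_1$ differs from the arclength derivative of $\kappa$ by $3\kappa\,u\cdot u'/|u|^3$. The factor multiplying $\kappa$ is bounded for both parameters $\phi$ and $\alpha$. Hence $|\kappa|+|\kappa_1|\ge c$ in (6). For $\sigma\ge N^\eta$ we obtain

$$\sqrt S\ge c\,(\sigma^{-1}+\sigma^3/N)\ge cN^{-1/4}.$$

For $\sigma<N^\eta$, the uncertainty relation and (9) give $S\ge c\sigma^{-2}\ge cN^{-1/2}$. ∎

By (9), the mean photon number stays of order $N$ in all these processes. The gain is therefore not due to amplification of the field. Equation (6) holds almost up to the time $\ln N/2\lambda$, at which the packet becomes macroscopic and the smallness condition on the cumulants in Ref. [4] fails.

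The results have some limits. They concern the lossless model as $N\to\infty$. Theorem 2 does not cover unbounded orbits, and it does not assert that bounded chaotic orbits fill a positive area, which remains open for this model. Theorem 3 needs no such hypothesis. Its part (a) shows that the exponent $1/2$ cannot be improved for all unstable orbits within this time range. We have not proved a matching lower bound at every instant for almost every orbit, and we do not claim that $3/5$ is the best exponent obtainable by tuning.

In summary, the Lyapunov exponent sets the rate of chaos-assisted squeezing, while the curvature of the stretched packet sets its depth. Exponential stretching in a bounded region forces this curvature through zero, which improves the Kerr limit $N^{-1/3}$ to $N^{-1/2+o(1)}$ for almost every bounded chaotic orbit. With periodic kicks and a tuned initial amplitude the variance falls to $O(N^{-3/5})$, below the scaling limit of a coherently pumped parametric amplifier.

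---

[1] M. Kitagawa and Y. Yamamoto, Phys. Rev. A **34**, 3974 (1986).

[2] J. Bajer, A. Miranowicz and R. Tanaś, Czech. J. Phys. **52**, 1313 (2002). The exponent $1/3$ results from minimizing their expression over time at fixed photon number.

[3] M. Hillery and M. S. Zubairy, Phys. Rev. A **29**, 1275 (1984); D. D. Crouch and S. L. Braunstein, Phys. Rev. A **38**, 4696 (1988).

[4] K. N. Alekseev and J. Peřina, *Chaos-Assisted Light Squeezing*, arXiv:chao-dyn/9803026.

[5] K. N. Alekseev and J. Peřina, *Light Squeezing at the Transition to Quantum Chaos*, arXiv:chao-dyn/9804041, Sec. 4. For a numerical study, see K. N. Alekseev and D. S. Primak, arXiv:quant-ph/0111044.

[6] P. G. Silvestrov and C. W. J. Beenakker, *Ehrenfest times for classically chaotic systems*, arXiv:nlin/0111042. The role of bending at the time $\ln N/6\lambda$ is discussed there.

[7] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997); R. Schubert, R. O. Vallejos and F. Toscano, arXiv:1112.4056; R. Taboada, arXiv:2602.22834.

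[8] M. Yuan *et al.*, arXiv:2312.15783; Y. Cai *et al.*, arXiv:2503.08197.

[9] A. Lukš, V. Peřinová and J. Peřina, Opt. Commun. **67**, 149 (1988).

[10] J.-L. Thiffeault, *Stretching and Curvature of Material Lines in Chaotic Flows*, arXiv:nlin/0204069.

[11] The displaced frame goes back to K. Hepp, Commun. Math. Phys. **35**, 265 (1974). Bounding number moments with a cutoff follows an idea of I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).

[12] Ya. B. Pesin, Russ. Math. Surv. **32**(4), 55 (1977); L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007). Fact (iii) is absolute continuity. Fact (ii) is Hopf's argument combined with the positivity of the conditional densities on unstable manifolds; see F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 (1985), and F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi and R. Ures, arXiv:0907.4539.

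[13] This is the elementary form, for open arcs, of an inequality of I. Fáry, Acta Sci. Math. (Szeged) **12A**, 117 (1950).

[14] This step is a horseshoe construction at strong shear, in the spirit of S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
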